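# The detection threshold of an arbitrary planted subgraph, up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the signal strength needed to detect an arbitrary graph planted with edge probability $p$ in $G(n,q)$, whenever $p/q$ is bounded or $p=1$. The main tool is a converse to the second moment method: in these regimes the untruncated second moment always locates the threshold up to a constant. For bounded $p/q$ we evaluate the threshold in terms of degrees and codegrees. This removes the $n^{\varepsilon}$ slack in the main theorem of Elimelech and Huleihel and closes the polynomial gap in their sparse regime. We also show that their three graph parameters do not determine the threshold up to constants.

## 1. Results

### 1.1 The problem

Let $\Gamma$ be a graph on $[n]$ with at least one edge; isolated vertices are allowed. Let $0<q<p\le 1$. The null law is $Q=G(n,q)$. Under the planted law $P$, draw a uniform permutation $\pi$ of $[n]$. Then include the edges of $\pi\Gamma$ with probability $p$ and all other pairs with probability $q$, independently.

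The optimal sum of error probabilities is $\mathsf R=1-d_{\rm TV}(P,Q)$. Strong detection is possible if $\mathsf R\to0$, and weak detection is impossible if $\mathsf R\to1$.

Write $N(u)$ and $d_u$ for neighbourhoods and degrees in $\Gamma$. Let $m$ be its number of edges, $k$ its number of non-isolated vertices, $\Delta$ its maximum degree, and $\mu=\max_{H\subseteq\Gamma}e(H)/v(H)$. Put
$$\chi=\frac{(p-q)^2}{q(1-q)},\qquad Z=|E(\Gamma)\cap E(\pi\Gamma)|,\qquad M(x)=\mathbb E(1+x)^Z .$$
Logarithms are natural.

### 1.2 Previous results

To my knowledge, the best bounds for arbitrary $\Gamma$ are those of Elimelech and Huleihel [EH].

* **Fixed $p,q$ (their main theorem).** Weak detection is impossible if $\mu=o(\log k)$ and $\max(m,\Delta^2)\le n^{1-\varepsilon}$. It is also impossible if $\alpha\log k\le\mu\le\frac{(1-\varepsilon)\alpha}{2+\alpha\log(1+\chi)}\log n$. Strong detection is possible if $m/n\to\infty$, or $\Delta^2\ge Cn\log n$, or $\mu\, d_{\rm KL}(p\|q)\ge(1+\varepsilon)\log n$.
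* **Sparse regime.** Let $q\asymp p-q\asymp n^{-\alpha}$ with $0<\alpha<2$. Let $k\asymp n^\beta$, $m=k^{\gamma+o(1)}$, $\Delta=k^{\delta+o(1)}$ and $\mu=k^{\zeta+o(1)}$. Strong detection is possible if
$$\beta>\beta_*:=\min\Big\{\frac\alpha\zeta,\ \frac{1+\alpha}{2\delta},\ \frac{2+\alpha}{2\gamma}\Big\}.$$
For $0<\zeta<1$, their impossibility bound has $2\delta+\zeta$ in place of $2\delta$.
* **$p=1-o(1)$ and $q\asymp n^{-\alpha}$.** Their bounds assume a balance condition on $\Gamma$ and match only in special cases.

Sharper results are known for particular graphs: paths, stars and regular trees [MST, NPW], and bicliques and submatrices, where constant-factor rates are known [CK, KC]. Multiple cliques and thick cycles are treated at polynomial order in [CPR]. For general $\Gamma$, [YZZ] identifies the best constant-degree tests, and [CL] deduces indistinguishability after noise from low-degree bounds when $q=c/n$.

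### 1.3 New results

The first theorem holds for every $n$. Its lower bound is standard and its upper bound is new.

**Theorem 1 (converse to the second moment method).** Let $\theta=\frac{(1-p)(p-q)}{q(1-q)}$. For all $n,\Gamma,p,q$,
$$\max\Big\{1-\tfrac12\sqrt{M(\chi)-1},\ \frac1{1+M(\chi)}\Big\}\ \le\ \mathsf R\ \le\ \sqrt2\;M\Big(\frac{\chi}{500+2\theta}\Big)^{-1/4}.$$

Note that $\theta=0$ if $p=1$, and $\theta,\chi\le\Lambda$ if $p\le\Lambda q$.

For $A\subseteq[n]$ put $c_A(u,v)=|N(u)\cap N(v)\cap A|$. Define a degree functional and a codegree functional, with sums over all of $[n]$, including $u=v$:
$$\Sigma(s)=\frac1n\sum_{u,v}\big(e^{s d_ud_v/n}-1\big),\qquad 
\Phi(s)=\max_{A\neq\emptyset}\frac1{|A|}\sum_u\log\Big(\frac1n\sum_v e^{s\,c_A(u,v)}\Big).$$
Set
$$\boxed{\ \chi_*(\Gamma)=\sup\{s:\ \Sigma(s)\le1\ \text{ and }\ \Phi(s)\le\log n\}.\ }$$

**Theorem 2 (dense and sparse regimes).** For each $\Lambda>1$ there is $C=C(\Lambda)$ such that the following hold for every sequence $(\Gamma,p,q)$ with $p\le\Lambda q$.

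* (a) Suppose $\Phi(C\chi)\le\log n$. If $\Sigma(C\chi)\to0$, then $\mathsf R\to1$. If $\Sigma(C\chi)=O(1)$, then $\liminf\mathsf R>0$.
* (b) If $\Phi(\chi/C)\ge\log n$ or $\Sigma(\chi/C)\to\infty$, then $\mathsf R\to0$.
* (c) For each $\eta>0$ there is $C'=C'(\Lambda,\eta)$ such that, for large $n$, we have $\mathsf R\ge1-\eta$ if $\chi\le\chi_*/C'$, and $\mathsf R\le\eta$ if $\chi\ge C'\chi_*$.

Let $\mathrm{sub}(H,\Gamma)$ be the number of copies of $H$ in $\Gamma$.

**Theorem 3 ($p=1$, any $q$).** Let
$$q_*(\Gamma)=\max_{\ell\ge1}\Big(\sum_{H}\frac{\mathrm{sub}(H,\Gamma)^2}{\mathrm{sub}(H,K_n)}\Big)^{1/\ell},$$
where $H$ runs over isomorphism classes of connected graphs with $\ell$ edges. For $p=1$, we have $\mathsf R\to0$ if $q_*(1-q)/q\to\infty$, and $\mathsf R\to1$ if $q_*(1-q)/q\to0$.

We also obtain explicit bounds in the parameters of [EH].

**Theorem 4.**

* (a) If $22x\Delta^2(1+x)^{3\mu}\le n$, then $\log M(x)\le240\,xm^2/n^2$. In particular, in the sparse regime, $\mathsf R\to1$ whenever $\beta<\beta_*$.
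* (b) Fix $p,q$ and $\varepsilon>0$, and let $m=o(n)$. Then $\mathsf R\to1$ if either
  * (i) $(1+\chi)^{\mu}\Delta^2\le n^{1-\varepsilon}$, or
  * (ii) $\Delta=n^{o(1)}$ and $\mu\,d_{\rm KL}(p\|q)\le(1-\varepsilon)\log n$.

Part (a) closes the sparse gap. Part (b)(i) contains both dense impossibility results of [EH], including their constant. Part (b)(ii) matches their scan test with the exact constant.

Finally, some information beyond degrees and density is necessary.

**Proposition 5.** There are two graph sequences with identical degree sequences and identical $\mu$ such that, for all fixed $p>q$, the first has $\mathsf R\to0$ and the second has $\mathsf R\to1$.

## 2. Proof of Theorem 1

Let $X=\binom{[n]}2$, and let $S,S'\subseteq X$ be independent uniform copies of $\Gamma$. By symmetry, for every fixed copy $S$,
$$M(x)=\mathbb E_{S'}(1+x)^{|S\cap S'|}=\sum_{I\subseteq X}x^{|I|}\Pr(I\subseteq S')^2. \tag{1}$$
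This is the only property of graphs used in this section. So the theorem holds for any family of planted sets with a transitive symmetry group.

For the lower bound, $L=dP/dQ$ satisfies $\mathbb E_QL^2=M(\chi)$; see [ABDL, EH]. Cauchy–Schwarz gives the first bound. Jensen's inequality gives the second:
$$\mathsf R=\mathbb E_Q\min(L,1)\ge\mathbb E_P\frac1{1+L}\ge\frac1{1+M(\chi)}.$$

For the upper bound, Cauchy–Schwarz shows that every $\Psi>0$ satisfies
$$\mathsf R\le\sum_G\sqrt{P(G)Q(G)}\le\big(\mathbb E_Q\Psi\cdot\mathbb E_P\Psi^{-1}\big)^{1/2}. \tag{2}$$
We construct a suitable $\Psi$.

For $g\ge0$ write $\|g\|_a=(\mathbb Eg^a)^{1/a}$. For $a<0$ this is $0$ if $g$ vanishes with positive probability. We use the reverse Minkowski inequality $\|g+h\|_a\ge\|g\|_a+\|h\|_a$ for $a<0$.

Let $\mathcal T_\rho$ be the noise operator that independently keeps each coordinate with probability $\rho$ and otherwise resamples it from $\mathrm{Bern}(q)$. The next lemma is a form of reverse hypercontractivity for general product spaces [MOS], a tool applied to testing problems in [LvHV]. We include a proof.

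**Lemma 6.** Under a product of $\mathrm{Bern}(q)$ laws, $\|\mathcal T_\rho g\|_{-1}\ge\|g\|_{1/2}$ for all $g\ge0$ and $0\le\rho\le\frac12$.

*Proof.* For one coordinate, normalize $\mathbb Eg=1$, so that $\mathcal T_\rho g=1+\rho(g-1)$. We have $\rho^2(\sqrt g+1)^2\le2\rho^2(g+1)\le1-\rho+\rho g$. Therefore
$$\mathbb E\frac1{\mathcal T_\rho g}=1+\mathbb E\frac{\rho^2(g-1)^2}{1-\rho+\rho g}\le1+\mathbb E(\sqrt g-1)^2=3-2\,\mathbb E\sqrt g\le(\mathbb E\sqrt g)^{-2}.$$
For the induction step, split the coordinates as $(y,z)$ and put $h=\mathcal T^z_\rho g$. Then
$$\|\mathcal T_\rho^yh\|_{-1}\ge\big\|\|h\|_{1/2,y}\big\|_{-1,z}\ge\big\|\|h\|_{-1,z}\big\|_{1/2,y}\ge\|g\|_{1/2}.$$
The middle inequality is reverse Minkowski with $a=-2$, applied to $\sqrt h$. ∎

Let $\kappa=\sqrt{(1-q)/q}$. For $U\subseteq X$, let $Q_U$ be $Q$ with all coordinates in $U$ set to $1$.

**Lemma 7.** Let $c_I\ge0$ for $I\subseteq X$, with $c_\emptyset=1$. There is $\Psi>0$ such that
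$$\mathbb E_Q\Psi\le2\Big(\sum_I(500/\kappa^2)^{|I|}c_I^2\Big)^{1/2},\qquad \mathbb E_{Q_U}\Psi^{-1}\le\Big(\sum_{I\subseteq U}c_I\Big)^{-1}\quad\text{for every }U.$$

*Proof.* Let $\phi_I(G)=\prod_{i\in I}(G_i-q)/\sqrt{q(1-q)}$. These functions are orthonormal under $Q$. Define
$$f_\ell=\kappa^{-\ell}\sum_{|I|=\ell}c_I\phi_I,\qquad \Psi=1+\sum_{\ell\ge1}(4e)^\ell\sum_{j=0}^{\ell}\mathcal T_{j/(2\ell)}|f_\ell| .$$
Noise preserves $Q$, so $\mathbb E_Q\Psi\le\sum_{\ell\ge0}(\ell+1)(4e)^\ell\|f_\ell\|_2$. The first claim follows from Cauchy–Schwarz, because $(4e)^2\le500/4$ and $\sum_{\ell\ge0}(\ell+1)^24^{-\ell}<4$.

Now fix $U$ and $\ell\ge1$, and let $y$ denote the coordinates outside $U$. Start the coordinates in $U$ at $1$, apply noise to them only, and average $f_\ell$. The result is
$$g_\rho(y)=\kappa^{-\ell}\sum_{|I|=\ell}c_I(\rho\kappa)^{|I\cap U|}\phi_{I\setminus U}(y).$$
By Jensen's inequality and Lemma 6, for $\rho\le\frac12$,
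$$\big\|\mathcal T_\rho|f_\ell|\big\|_{-1,Q_U}\ge\big\|\mathcal T_\rho|g_\rho|\big\|_{-1}\ge\big\||g_\rho|\big\|_{1/2}. \tag{3}$$

As a polynomial in $\rho$, $g_\rho(y)$ has degree at most $\ell$. Its coefficient of $\rho^\ell$ is $a_\ell=\sum_{I\subseteq U,|I|=\ell}c_I$, *which does not depend on $y$*. Taking the $\ell$-th finite difference gives, for every $y$,
$$\sum_{j=0}^\ell(-1)^{\ell-j}\binom\ell j g_{j/(2\ell)}(y)=\frac{\ell!}{(2\ell)^\ell}a_\ell\ge(2e)^{-\ell}a_\ell .$$
Take square roots, use their subadditivity, average over $y$, and apply Cauchy–Schwarz:
$$\sqrt{(2e)^{-\ell}a_\ell}\le\sum_j\binom\ell j^{1/2}\mathbb E|g_{j/(2\ell)}|^{1/2}\le2^{\ell/2}\Big(\sum_j\big\||g_{j/(2\ell)}|\big\|_{1/2}\Big)^{1/2}.$$
Thus the last sum is at least $(4e)^{-\ell}a_\ell$. By (3) and reverse Minkowski, $\|\Psi\|_{-1,Q_U}\ge1+\sum_{\ell\ge1}a_\ell$. ∎

**Proof of the upper bound.** Put $r=(p-q)/(1-q)$, so that $\chi=r^2\kappa^2$ and $\theta=r(1-r)\kappa^2$. Then $P=\mathbb E\,Q_U$, where $U$ keeps each element of $S$ independently with probability $r$.

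Choose $b>0$ with $500\,b\,(1+(1-r)b)=r\kappa^2$, and put
$$z=(1-r)b,\qquad x=\frac{500b^2}{\kappa^2}=\frac{rb}{1+z}=\frac{\chi}{500(1+z)^2}.$$
Since $500(1+z)^2\le500+1000z(1+z)=500+2\theta$, we have $x\ge\chi/(500+2\theta)$.

Apply Lemma 7 with $c_I=b^{|I|}\Pr(I\subseteq S')$. By (1), $\mathbb E_Q\Psi\le2\sqrt{M(x)}$. Also $\sum_{I\subseteq U}c_I=\mathbb E_{S'}(1+b)^{|U\cap S'|}$. For fixed $S$, reverse Minkowski over the randomness of $U$ gives
$$\big\|\mathbb E_{S'}(1+b)^{|U\cap S'|}\big\|_{-1}\ge\mathbb E_{S'}\Big(1-r+\frac r{1+b}\Big)^{-|S\cap S'|}=M(x).$$
Hence $\mathbb E_P\Psi^{-1}\le1/M(x)$, and (2) gives $\mathsf R\le\sqrt2M(x)^{-1/4}$. ∎

**Remark (all $p$ and $q$).** When $\theta$ is unbounded, there is an implicit version with no dependence on $\theta$. Let $\sigma$ be the law of $U$. For $0<\varepsilon<1$, let $M_\varepsilon(x)$ be the minimum of $\mathbb E_{\nu\otimes\nu}(1+x)^{|U\cap U'|}$ over probability measures $\nu\le\sigma/\varepsilon$. Then
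$$\frac{\varepsilon}{1+M_\varepsilon(\kappa^2)}\le\mathsf R\le\varepsilon+\sqrt2\,M_\varepsilon(\kappa^2/500)^{-1/4}.$$
The lower bound follows from $P\ge\varepsilon\,\mathbb E_\nu Q_U$.

For the upper bound, take a minimizer $\nu$ at $x=\kappa^2/500$. The set of $U$ with $\mathbb E_{U'\sim\nu}(1+x)^{|U\cap U'|}<M_\varepsilon(x)$ has $\sigma$-measure below $\varepsilon$. Otherwise, moving $\nu$ slightly towards $\sigma$ conditioned on this set would decrease the objective. Discard this set, and apply (2) and Lemma 7 with $c_I=x^{|I|}\nu(I\subseteq U')$.

## 3. Proofs of Theorems 3 and 4

In this section, subgraphs have no isolated vertices. Let $\mathrm{inj}(H,\Gamma)$ count injective homomorphisms. Falling factorials satisfy $(n)_j\ge(n/e)^j$. So if $H$ has components $H_i$, then
$$\Pr(\pi H\subseteq\Gamma)=\frac{\mathrm{inj}(H,\Gamma)}{(n)_{v(H)}}\le\prod_i\mathrm{inj}(H_i,\Gamma)\,(e/n)^{v(H_i)}. \tag{4}$$
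This probability also equals $\mathrm{sub}(H,\Gamma)/\mathrm{sub}(H,K_n)$. Moreover,
$$M(x)=\sum_{H\subseteq\Gamma}x^{e(H)}\Pr(\pi H\subseteq\Gamma). \tag{5}$$

**Proof of Theorem 3.** In (5), keep only the empty graph and the connected graphs with the maximizing number $\ell$ of edges. This gives $M(x)\ge1+(xq_*)^\ell\ge xq_*$.

Conversely, use (4) and $v(H_i)\le2e(H_i)$, and drop the requirement that components be disjoint. This gives $\log M(x)\le\sum_{\ell\ge1}(e^2xq_*)^\ell$. Now apply Theorem 1 with $\theta=0$ and $\chi=(1-q)/q$. ∎

There are at most $4^{\ell-1}$ unlabelled trees on $\ell\ge2$ vertices, and each has at most $2m\Delta^{\ell-2}$ embeddings in $\Gamma$. Hence
$$\sum_{\text{trees }T\subseteq\Gamma,\ v(T)=\ell}\mathrm{inj}(T,\Gamma)\le4^{\ell-1}(2m\Delta^{\ell-2})^2. \tag{6}$$
For weights $\omega(\ell)\ge0$ and a forest $F$, let $\omega(F)$ be the product of $\omega(v(T))$ over its components $T$. By (4), (6), $16e^2<120$ and $4e<11$,
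$$\sum_{\text{forests }F\subseteq\Gamma}\omega(F)\Pr(\pi F\subseteq\Gamma)\le\exp\Big(\frac{120m^2}{n^2}\sum_{\ell\ge2}\Big(\frac{11\Delta^2}n\Big)^{\ell-2}\omega(\ell)\Big). \tag{7}$$

**Proof of Theorem 4(a) and (b)(i).** Each $H$ in (5) consists of a spanning forest and extra edges inside its components. A component on $\ell$ vertices has at most $h_\ell=\min\{\mu\ell,\binom{\ell-1}2\}$ possible extra edges. So (7), with $\omega(\ell)=x^{\ell-1}(1+x)^{h_\ell}$, gives
$$\log M(x)\le\frac{120\,xm^2}{n^2}\sum_{\ell\ge2}\Big(\frac{11x\Delta^2}{n}\Big)^{\ell-2}(1+x)^{h_\ell}.$$
Since $h_\ell\le3\mu(\ell-2)$, the series is at most $2$ under the hypothesis of (a). If $\beta<\beta_*$, then $\chi\mu$, $\chi\Delta^2/n$ and $\chi m^2/n^2$ all tend to $0$, so $M(\chi)\to1$.

For (b)(i), take $x=\chi$. Each fixed term of the series is bounded, and the $\ell$-th term is at most $n^{2-\varepsilon\ell}(11\chi)^{\ell-2}$. So the series is $O(1)$, and $M(\chi)\to1$. ∎

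**Proof of Theorem 4(b)(ii).** We truncate the second moment. For an edge set $H$, let $L_H$ be the likelihood ratio of $\mathrm{Bern}(p)^H$ to $\mathrm{Bern}(q)^H$.

For a copy $S$, let $\mathcal C_\ell(S)$ be the set of $\ell$-vertex graphs that occur as a component of $S\cap S'$ for some copy $S'$. Such a component is determined by a spanning tree in $S$ together with an embedding of that tree in $\Gamma$. By (6), $|\mathcal C_\ell(S)|\le n^{2+o(1)\ell}$, uniformly in $\ell$.

For a large constant $\ell_0$, let $\mathcal E_S$ be the event that $L_H\le n^{(1-\varepsilon/2)\ell}$ for all $\ell\ge\ell_0$ and $H\in\mathcal C_\ell(S)$. When $S$ is planted, $\log L_H$ is a sum of at most $\mu\ell=O(\ell\log n)$ independent, almost surely bounded terms. Its mean is at most $(1-\varepsilon)\ell\log n$. By Hoeffding's inequality, each constraint fails with probability at most $n^{-c\ell}$, where $c=c(p,q,\varepsilon)>0$. So $\mathcal E_S$ has probability $1-o(1)$ if $\ell_0$ is large enough.

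Thus $\tilde L=\mathbb E_S[L_S\mathbf 1_{\mathcal E_S}]\le L$ has $\mathbb E_Q\tilde L=1-o(1)$. By independence of the edges,
$$\mathbb E_Q[L_SL_{S'}\mathbf 1_{\mathcal E_S}]\le\prod_{H\text{ component of }S\cap S'}\omega(v(H)),\qquad \omega(\ell)=\begin{cases}(1+\chi)^{\ell^2},&\ell<\ell_0,\\ n^{(1-\varepsilon/2)\ell},&\ell\ge\ell_0.\end{cases}$$
The product equals $\omega(F)$ for a spanning forest $F$ of $S\cap S'$. So $\mathbb E_Q\tilde L^2$ is bounded by (7).

The terms of that series with $\ell<\ell_0$ are bounded, and the others are at most $n^{2-\varepsilon\ell/4}$. Hence $\mathbb E_Q\tilde L^2\le1+o(1)$. It follows that $\tilde L\to1$ in $L^2(Q)$, and $\mathsf R\ge\mathbb E_Q\min(\tilde L,1)\to1$. ∎

## 4. Proof of Theorem 2

Write $\widehat M(s)=\mathbb Ee^{sZ}=M(e^s-1)$. By Theorem 1, it suffices to estimate $\widehat M$ from both sides, allowing constant factors in $s$. In Sections 4.1–4.3, $n$ exceeds an absolute constant and all implied constants are absolute.

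### 4.1 Preliminaries

Both $\Sigma$ and $\Phi$ are continuous, nondecreasing and convex, and vanish at $0$. So each satisfies $f(as)\ge af(s)$ for $a\ge1$. We also have
$$\Sigma(s)\ge\frac{4sm^2}{n^2},\qquad\Sigma(s)\ge\frac{e^{s\Delta^2/n}-1}{n},\qquad\Phi(s)\ge\frac{s\Delta^2}n,\qquad\Phi(s)\ge2s\mu-\log n. \tag{8}$$
For the third bound, take $A$ to be one vertex of maximum degree and use Jensen's inequality. For the fourth, take $A$ to span a densest subgraph and keep the terms $u=v\in A$.

Next,
$$t\mu\le\log n,\quad tm^2\le n^{2.01},\quad t\Delta^2\le2n\log n\quad\Longrightarrow\quad t\mu^2\le n^{0.68},\quad t\mu\Delta\le n^{0.85}. \tag{9}$$
Indeed, $\mu^2\le m$ gives $(t\mu^2)^3\le(t\mu)^2\,tm^2$, and $(t\mu\Delta)^2=t\mu^2\cdot t\Delta^2$.

**Lemma 8.** Let $w$ be a nonnegative $N\times N$ matrix with entry sum $|w|$. Let $\Pi=\mathbb E\prod_u(1+w(u,\sigma u))$, where $\sigma$ is a uniform bijection from rows to columns.

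* (a) $\Pi\le\exp(e|w|/N)$.
* (b) If $N\le n$ and all row and column sums are at most $n$, then $\Pi\ge\exp(|w|/(5n))$.

*Proof.* We have $\Pi=\sum_J\big(\prod_{(u,v)\in J}w(u,v)\big)/(N)_{|J|}$, summed over matchings $J$ between rows and columns. Part (a) follows from $(N)_j\ge(N/e)^j$.

For (b), $\Pi$ is at least the matching partition function $\mathcal Z$ with edge weights $z_{uv}=w(u,v)/n$. The total weight at each vertex is at most $1$. So deleting a vertex from any subgraph decreases its partition function by a factor of at most $2$.

Insert the edges one at a time. Inserting $uv$ into a graph $K$ adds $z_{uv}\mathcal Z(K-u-v)\ge z_{uv}\mathcal Z(K)/4$. Finally, $1+z/4\ge e^{z/5}$ on $[0,1]$. ∎

For a graph or digraph $F$ on $[n]$, viewed as a set of edges or arcs, put $\widehat M_F(s)=\mathbb Ee^{s|F\cap\pi F|}$. The idea of splitting the graph and applying Hölder's inequality is from [EH].

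**Lemma 9.** If $F$ is the disjoint union of $F_1,\dots,F_h$, then $\widehat M_F(s)\le\max_i\widehat M_{F_i}(h^2s)$. If $F$ is an orientation of a graph $H$, then $\widehat M_H(s)\le\widehat M_F(2s)$.

*Proof.* Apply Hölder's inequality to $|F\cap\pi F|=\sum_{i,j}|F_i\cap\pi F_j|$. By Cauchy–Schwarz, the cross terms satisfy
$$\mathbb Ee^{t|F_i\cap\pi F_j|}=\sum_I(e^t-1)^{|I|}\Pr(I\subseteq\pi F_i)\Pr(I\subseteq\pi F_j)\le\big(\widehat M_{F_i}(t)\widehat M_{F_j}(t)\big)^{1/2}.$$
For the second claim, apply the first to the union of $F$ and its reversal, whose overlap is twice that of $H$. ∎

### 4.2 Lower bounds on the second moment

**Proposition 10.** (a) $\widehat M(s)\ge1+\Sigma(s)/2$. (b) If $\Phi(s)\ge\log n$, then $\widehat M(480s)\ge n^{0.01}$.

*Proof.* (a) Let $Z_u=|\pi N(u)\cap N(\pi u)|$. Then $Z_u\le Z$ and $\sum_uZ_u=2Z$. By convexity, $\sum_u(e^{sZ_u}-1)\le2(e^{sZ}-1)$. Now use Jensen's inequality and $\mathbb E[Z_u\mid\pi u=v]=d_ud_v/(n-1)$.

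(b) Put $t=12s$, so that $\Phi(t)\ge12\log n$. Suppose that $\widehat M(40t)<n^{0.01}$.

The permutation $\pi$ fixes a given $j$-set pointwise with probability at least $n^{-j}$. Applying this to a densest subgraph gives $t\mu\le0.05\log n$. By (a), $\Sigma(t)\le2n^{0.01}$. So (8) supplies the other hypotheses of (9), and $t\mu\Delta\le n^{0.85}$.

Let $A$ attain $\Phi(t)$. Put $a=|A|$, $d_A(u)=|N(u)\cap A|$, and
$$B=A\cup\{u:d_A(u)>2\mu\}.$$
Counting edges inside $B$ gives $2\mu(|B|-a)\le\mu|B|$. Hence $|B|\le2a$ and $\sum_{u\in B}d_A(u)\le4\mu a$. The vertices $u\in B$ therefore contribute at most $4t\mu a\le a\log n$ to the sum defining $a\Phi(t)$.

Let $w(u,v)=e^{tc_A(u,v)}-1$. A vertex $u\notin B$ contributes at most $\frac1n\sum_vw(u,v)$. For such $u$ we have $c_A(u,v)\le2\mu$, so $w(u,v)\le n^{0.1}t\,c_A(u,v)$. Also $\sum_uc_A(u,v)\le\Delta d_A(v)$. Thus
$$\frac1n\sum_{u\notin B,\,v\in B}w(u,v)\le4n^{-0.9}t\mu\Delta a\le a\log n,$$
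and consequently
$$\frac1n\sum_{u,v\notin B}w(u,v)\ge10a\log n.$$

Set $w$ to zero outside $B^c\times B^c$. Its row and column sums are then at most $2n^{0.1}t\mu\Delta\le n$. On the event that $\pi$ fixes $A$ pointwise, $Z\ge\sum_{u\notin A}c_A(u,\pi u)$. Lemma 8(b) gives $\widehat M(t)\ge n^{-a}n^{2a}\ge n$, a contradiction. ∎

### 4.3 Upper bound on the second moment

**Proposition 11.** Let $t=18s>0$ and $x=e^t-1$. If $\Phi(2000t)\le\log n$ and $\Sigma(6x)\le n^{0.01}$, then
$$\log\widehat M(s)\le10\,\Sigma(6x)+O(n^{-0.01}).$$

*Proof.* By (8) and convexity, each of $t\mu$, $t\Delta^2/n$ and $\Phi(t)$ is at most $(\log n)/2000$, and $tm^2\le n^{2.01}$. So (9) applies. With $D=2\mu\ge1$, we also have
$$xD\le(1+x)^D\le n^{0.001},\qquad x\le n^{0.001}t,\qquad t\le\log n. \tag{10}$$

**Step 1: split off the vertices of high degree.** Every subgraph of $\Gamma$ has a vertex of degree at most $D$. So we can orient $\Gamma$ with all out-degrees at most $D$. Let $\tau=n^{0.49}/\sqrt t$. By (9), $D/\tau\le2n^{-0.15}$.

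Let $V_1$ be the set of vertices of degree above $\tau$. Let $V_2$ be the set of vertices of $V_1$ with more than $\tau$ neighbours in $V_1$. Then
$$|V_1|\le2m/\tau\le n^{0.52},\qquad|V_2|\le D|V_1|/\tau\le2n^{0.37}\le\tau.$$

Let $F_1$ consist of the arcs from $[n]\setminus V_1$ to $V_1$, and $F_2$ of the arcs from $V_1\setminus V_2$ to $V_2$. Let $\Gamma_0$ be the graph of the remaining edges. Each vertex has at most $\tau$ remaining incoming arcs, so $\Gamma_0$ has maximum degree at most $\tau+D\le2\tau$. By Lemma 9,
$$\widehat M(s)\le\max\{\widehat M_{\Gamma_0}(t),\widehat M_{F_1}(t),\widehat M_{F_2}(t)\}.$$

By (10), $22x(2\tau)^2(1+x)^{3\mu}\le88n^{0.983}\le n$. Theorem 4(a) and (8) give
$$\log\widehat M_{\Gamma_0}(t)\le240xm^2/n^2\le10\,\Sigma(6x).$$

It remains to treat $(F,V)=(F_i,V_i)$ for $i=1,2$. All arcs of $F$ go from $[n]\setminus V$ to $V$, and $|V|\le n^{0.52}$.

**Step 2: average over the vertices outside $V$.** Let $N^+(u)$ be the out-neighbourhood of $u$ in $F$. For nonempty $I$, put $d(I)=|\{u:I\subseteq N^+(u)\}|$. Define
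$$W(B)=\frac1n\sum_{I\subseteq B,\ |I|\ge2}x^{|I|}d(I)^2,\qquad Y=\frac xn\sum_ud_ud_{\pi u},\qquad A=V\cap\pi^{-1}V.$$

The overlap is $|F\cap\pi F|=\sum_{u\notin V}|\pi N^+(u)\cap N^+(\pi u)|$. Condition on $\pi|_V$. Apply Lemma 8(a) with $w(u,v)=(1+x)^{|\pi N^+(u)\cap N^+(v)|}-1$ and $N=n-|V|\ge en/3$. This gives
$$\widehat M_F(t)\le\mathbb E\exp\Big(\frac3n\sum_{\emptyset\ne I\subseteq A}x^{|I|}d(I)d(\pi I)\Big)\le\mathbb E\exp\Big(3Y+\tfrac32W(A)+\tfrac32W(\pi A)\Big).$$

The sets $A$ and $\pi A$ have the same law. Lemma 8(a) also gives $\mathbb Ee^{6Y}\le\exp(e\,\Sigma(6x))$. Hölder's inequality with exponents $2,4,4$ now yields
$$\log\widehat M_F(t)\le\tfrac e2\Sigma(6x)+\tfrac12\log\mathbb Ee^{6W(A)}.$$
So it suffices to prove $\mathbb Ee^{6W(A)}\le1+O(n^{-0.01})$.

**Step 3: a deterministic bound on $W$.** For $B\subseteq V$, put
$$r_u=\frac1n\sum_v\big(e^{t|N^+(u)\cap N^+(v)\cap B|}-1\big).$$
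Expanding in powers of $x$ shows that $W(B)\le\sum_ur_u$. By (9) and (10), $r_u\le te^{tD}D\Delta/n\le1$. Hence $W(B)\le2\sum_u\log(1+r_u)\le2|B|\Phi(t)$. We record this together with the inclusion probabilities of $A$:
$$e^{6W(B)}\le n^{0.01|B|},\qquad\Pr(B\subseteq A)\le(|V|/n)^{|B|}\le n^{-0.48|B|}. \tag{11}$$

**Step 4: large $A$.** By (11), the event $|A|>n^{0.06}$ contributes to $\mathbb Ee^{6W(A)}$ at most
$$\sum_{j>n^{0.06}}\binom{|V|}jn^{-0.47j}\le\sum_{j\ge1}(en^{-0.01})^j=O(n^{-0.01}).$$

**Step 5: small $A$.** Call distinct $a,b\in V$ *linked* if $x^2d(\{a,b\})^2/n\ge n^{-0.14}$. We have $\sum_{b\neq a}d(\{a,b\})^2\le\Delta^2D$. So each vertex has at most $n^{0.14}(x\Delta^2/n)(xD)\le n^{0.15}$ links.

For an unlinked pair,
$$\frac1n\sum_{I\supseteq\{a,b\}}x^{|I|}d(I)^2\le\frac{d(\{a,b\})}n\sum_u\ \sum_{\{a,b\}\subseteq I\subseteq N^+(u)}x^{|I|}\le\frac{x^2d(\{a,b\})^2}n(1+x)^D\le n^{-0.13}.$$

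Let $A'$ be the set of vertices of $A$ that are linked to another vertex of $A$. Every $I\subseteq A$ with $|I|\ge2$ and $I\not\subseteq A'$ contains an unlinked pair. So if $|A|\le n^{0.06}$, then $W(A)\le W(A')+n^{-0.01}$.

The set $A'$ is a disjoint union of connected sets of the link graph, each of size at least $2$. Counting trees as in (6), there are at most $|V|(4n^{0.15})^{\ell-1}$ connected sets of size $\ell$. By (11),
$$\mathbb Ee^{6W(A')}\le\exp\Big(\sum_{\ell\ge2}n^{0.52}(4n^{0.15})^{\ell-1}n^{-0.47\ell}\Big)=1+O(n^{-0.27}).$$
Together with Step 4, this proves $\mathbb Ee^{6W(A)}\le1+O(n^{-0.01})$. ∎

### 4.4 Conclusion

Take $C=\max\{108e^{18\Lambda},\,480(1000+4\Lambda)\}$, and recall that $\chi,\theta\le\Lambda$.

(a) Apply Proposition 11 with $s=\chi$. Then $6x\le C\chi$ and $2000t\le C\chi$. Since $M(\chi)\le\widehat M(\chi)$, we get
$$\log M(\chi)\le10\,\Sigma(C\chi)+O(n^{-0.01}).$$
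The lower bounds in Theorem 1 give both claims.

(b) Let $s=\chi/(1000+4\Lambda)$. Then $e^s-1\le2s$, so Theorem 1 gives $\mathsf R\le\sqrt2\,\widehat M(s)^{-1/4}$. Since $s\ge480\chi/C$, Proposition 10 gives $\widehat M(s)\ge1+\Sigma(\chi/C)/2$. It also gives $\widehat M(s)\ge n^{0.01}$ if $\Phi(\chi/C)\ge\log n$.

(c) Let $C'\ge C$. If $\chi\le\chi_*/C'$, then $\Phi(C\chi)\le\log n$ and $\Sigma(C\chi)\le C/C'$. By continuity, either $\Phi(\chi_*)=\log n$ or $\Sigma(\chi_*)=1$. So if $\chi\ge C'\chi_*$, then $\Phi(\chi/C)\ge\log n$ or $\Sigma(\chi/C)\ge C'/C$. The bounds just proved give the claim for large enough $C'$. ∎

## 5. Proof of Proposition 5

The example uses the gain from examining common neighbours, which for a single biclique underlies the tests in [CK].

Let $a=\lceil(\log\log n)^2\rceil$, and let $b$ be a prime with $b\asymp\sqrt n/\log n$. Define two graphs, padded with isolated vertices.

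* $\Gamma_1$ is the disjoint union of $b$ copies of $K_{a,b}$.
* $\Gamma_2$ is the incidence graph between the points of $\mathbb F_b^2$ and the lines with one of $a$ fixed slopes.

Each has $ab$ vertices of degree $b$ on one side and $b^2$ vertices of degree $a$ on the other. A subgraph with $j$ edges needs at least $j/a+j/b$ vertices, so both graphs have $\mu=ab/(a+b)$.

Fix any $s>0$. Since $m=o(n)$ and $\Delta^2=o(n)$, both graphs have $\Sigma(s)\to0$.

In $\Gamma_1$, take $A$ to be the small side of one component. Then
$$\Phi(s)\ge\frac ba\log\Big(1+\frac bn(e^{sa}-1)\Big)\sim\frac{b^2e^{sa}}{an}=\omega(\log n).$$
So $\mathsf R\to0$ by Theorem 2(b).

In $\Gamma_2$, distinct vertices have at most one common neighbour. So for every $A$ and $u$, with $d_A(u)=|N(u)\cap A|$,
$$\log\Big(\frac1n\sum_ve^{sc_A(u,v)}\Big)\le\log\Big(1+\frac{e^{sd_A(u)}-1}n\Big)+\frac{e^s}n\sum_{v\ne u}c_A(u,v).$$
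Summed over $u$, the last term is at most $e^s|A|b^2/n=o(|A|)$.

For a line $u$, the first term is at most $sd_A(u)$, and these sum to at most $sa|A|$. For a point $u$, it is at most $se^{sa}d_A(u)/n$, and these sum to at most $se^{sa}b|A|/n=o(|A|)$. Hence $\Phi(s)\le sa+o(1)=o(\log n)$, and $\mathsf R\to1$ by Theorem 2(a). ∎

## 6. Scope

The results are information-theoretic, and the statistic $\Psi$ is not claimed to be efficiently computable. Exact leading constants are obtained only in Theorem 4(b)(ii). When $\theta$ is unbounded, the only characterization proved here is the implicit one at the end of Section 2.

## References

* [ABDL] L. Addario-Berry, N. Broutin, L. Devroye, G. Lugosi. On combinatorial testing problems. *Ann. Statist.* 38 (2010).
* [CK] J. Chhor, P. Knight. Optimal community detection in dense bipartite graphs. arXiv:2505.18372.
* [CL] X. Chen, S. Li. Rigorous low-degree implications for planted subgraph detection: noise and treewidth. arXiv:2608.06279.
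* [CPR] I. Choi, P. Patil, A. Rinaldo. On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995.
* [EH] D. Elimelech, W. Huleihel. Detecting arbitrary planted subgraphs in random graphs. arXiv:2503.19069.
* [KC] P. Knight, J. Chhor. Minimax optimal submatrix detection: sharp non-asymptotic rates. arXiv:2605.09569.
* [LvHV] J. Liu, R. van Handel, S. Verdú. Second-order converses via reverse hypercontractivity. *Math. Stat. Learn.* 2 (2019).
* [MOS] E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. *Geom. Funct. Anal.* 23 (2013).
* [MST] L. Massoulié, L. Stephan, D. Towsley. Planting trees in graphs, and finding them back. COLT 2019.
* [NPW] I. Narang, W. Perkins, T. L. H. Wee. Optimal detection of planted stars via a random energy model. arXiv:2602.15585.
* [YZZ] X. Yu, I. Zadik, P. Zhang. Counting stars is constant-degree optimal for detecting any planted subgraph. COLT 2024.
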